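\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\J{\mathcal J}
\def\CC{\mathcal C}
\def\ii{\mathbf i}
\let\del=\partial
\let\til=\widetilde
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}

\begin{document}

\title[A closed formula for the monodromy of lines]{A closed formula for the monodromy factorizations of lines on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lefschetz fibrations, del Pezzo surfaces, monodromy factorizations, configurations of sections.}

\begin{abstract}
We give one formula for the monodromy factorizations in $\PMod(\T_{d+1})$ of all the lines on a del Pezzo surface of any degree $d$. These were previously tabulated for $d\le3$. The twelve vanishing cycles are graphs of functions whose values are intersection numbers in $\Z^{1,9}$.

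The formula classifies the lifts of $(a^3b)^3$ to a torus with any number of marked points. It also applies to sections that intersect. For instance, it describes all $27$ lines on a general cubic surface by a single factorization.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}
Factorizations describing up to nine disjoint sections of the rational elliptic Lefschetz fibration (LF) were found by Korkmaz and Ozbagci \cite{KO} and by Tanaka \cite{T}. They were simplified in \cite{Ha} and matched, up to Hurwitz moves, with holomorphic pencils in \cite{HH}.

Bhupal and Finashin \cite{BF} studied the finer problem in which Hurwitz moves are not allowed. Fix a factorization in the pure mapping class group $\PMod(\T_d)$ of a torus with $d$ marked points that represents a del Pezzo surface $Y$ of degree $d$. They showed that the conjugacy classes of its lifts to $\PMod(\T_{d+1})$ correspond to the lines on $Y$. Their main theorem \cite[Theorems 1.1.2, 1.2.4]{BF} lists these lifts for $d=1,2,3$, for one initial factorization in each degree. Here we find the lifts in every degree and for every initial factorization.

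Let $\Lambda$ be the lattice with orthogonal basis $H,E_1,\dots,E_9$, where $H^2=1$ and $E_j^2=-1$. Put
\[
L_k=kH-E_1-\dots-E_{3k}\quad(0\le k\le3),\qquad F=L_3.
\]
A \emph{line class} is an element $h\in\Lambda$ with $h^2=-1$ and $h\cdot F=1$. Since $(h+kF)^2=2k-1$, line classes that are congruent modulo $F$ are equal. Let $\bar h$ be the vector congruent to $h$ modulo $F$ with $\bar h\cdot H\in\{0,1,2\}$. We write $h\prec h'$ if the coordinate vector of $\bar h$ in the basis $H,E_1,\dots,E_9$ is lexicographically smaller than that of $\bar h'$.

Given distinct line classes $V=(h_1,\dots,h_m)$, we mark points on the diagonal of $\T=\R^2/\Z^2$ in this order:
\[
q_i=(\theta_i,\theta_i),\qquad 0<\theta_i<\tfrac12,\qquad \theta_i<\theta_{i'}\iff h_i\prec h_{i'}.
\]
For $u\in\Z^m$ choose a smooth function $g_u\colon\R/\Z\to\R$ with $g_u(\theta_i)=u_i$, and define simple closed curves in $\T$ by
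\[
a(u)=\{x+g_u(y)=0\},\qquad b(u)=\{y+g_u(x)=0\}.
\]
They avoid the marked points, and their isotopy classes depend only on $u$. They lift the circles $a=\{x=0\}$ and $b=\{y=0\}$. For $L\in\Lambda$ let $u(L)=(L\cdot\bar h_1,\dots,L\cdot\bar h_m)$. Our formula is
\begin{equation}\label{formula}
\begin{gathered}
W(V)=t_{a_1}t_{a_2}t_{a_3}t_{b_1}\;t_{a_4}t_{a_5}t_{a_6}t_{b_2}\;t_{a_7}t_{a_8}t_{a_9}t_{b_3},\\
a_j=a(u(E_j)),\qquad b_k=b(u(L_k)).
\end{gathered}
\end{equation}
Forgetting the point $q_i$ amounts to deleting $h_i$ from $V$. Forgetting all the points gives $(t_a^3t_b)^3$, which we abbreviate to $(a^3b)^3$.

A system of arcs for an LF of type $E(1)$, together with an identification of the basic fibre with $\T$, is called \emph{standard} if the monodromy factorization is $(a^3b)^3$. Standard systems exist by Moishezon's theorem \cite[Theorem 9]{M}.

\begin{Thm}\label{Main}
\emph{(1)} Let $h_1,\dots,h_d$, $d\ge1$, be pairwise orthogonal line classes. Then $W(h_1,\dots,h_d)$ is a factorization of the identity in $\PMod(\T_d)$. Each of its lifts to $\PMod(\T_{d+1})$ is conjugate to $W(h_1,\dots,h_d,h)$ for exactly one line class $h$ orthogonal to $h_1,\dots,h_d$.

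\emph{(2)} Let $Y$ be a del Pezzo surface of any degree $d$. Let $X$ be its blow-up at the base points of a generic anticanonical pencil, with exceptional curves $S_1,\dots,S_d$. For every standard system of arcs there is an identification $H_2(X)=\Lambda$, with $F$ the fibre class, under which $Y$ is represented by $W([S_1],\dots,[S_d])$ and each line $\ell\subset Y$ by $W([S_1],\dots,[S_d],[\ell])$. The lines give every conjugacy class of lifts exactly once.
\end{Thm}

The cases $4\le d\le8$ are written out in Table \ref{table}. The initial factorizations in the theorem are as general as possible.

\begin{Cor}\label{all-lifts}
Every lift of $(a^3b)^3$ to $\PMod(\T_m)$ is equivalent to $W(E_9,h_2,\dots,h_m)$ for exactly one tuple of pairwise orthogonal line classes $(E_9,h_2,\dots,h_m)$.
\end{Cor}

Non-standard systems of arcs are reduced to this case in Section \ref{other-arcs}.

\subsection{Factorization and classification theorems for intersecting sections}
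Theorem \ref{Main} treats the lines one at a time. In fact, \eqref{formula} describes any number of them simultaneously, whether they meet or not. A \emph{collision twist} of type $\{i,i'\}$ is the Dehn twist about the boundary of a disc that contains $q_i$ and $q_{i'}$ and no other marked point.

\begin{Thm}\label{relation}
For any distinct line classes $V=(h_1,\dots,h_m)$ there is a relation
\begin{equation}\label{full}
W(V)\,t_{c_1}\cdots t_{c_N}=1\in\PMod(\T_m),
\end{equation}
where the $t_{c_r}$ are collision twists, exactly $h_i\cdot h_{i'}$ of them of type $\{i,i'\}$ for each $i\neq i'$.
\end{Thm}

The proof constructs the curves $c_r$ from explicit linear motions of the marked points.

Sections $S_1,\dots,S_m$ form a \emph{positive configuration} if they meet transversally and positively, have no triple points, and their intersection points lie in distinct nonsingular fibres other than the basic one.

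\begin{Thm}\label{configuration}
Let $X$ be an LF of type $E(1)$ with a standard system of arcs. There is an identification $H_2(X)=\Lambda$, with $F$ the fibre class, such that every positive configuration $S_1,\dots,S_m\subset X$ has the monodromy factorization \eqref{full} with $V=([S_1],\dots,[S_m])$.
\end{Thm}

For example, take a cubic surface without Eckardt points and a generic pencil of plane sections. The $3$ exceptional curves and the $27$ lines form a positive configuration. It is represented in $\PMod(\T_{30})$ by the twelve twists \eqref{formula} followed by $135$ collision twists.

The shape of \eqref{formula} was suggested by the mirror Lefschetz fibrations of Hacking and Keating \cite{HK}. They attach to a line bundle on a log Calabi--Yau surface a longitude of a holed torus, twisted according to the degrees of the bundle on the boundary components. For a boundary cycle of $(-2)$-curves, their fibration lives on the complement of an anticanonical curve in a del Pezzo surface. So in the disjoint case the identity $W(V)=1$ is close to their construction, and to the derivation of holed torus relations from lantern relations in \cite{KO}. What we add is the explicit dependence on the classes of the sections, the resulting complete lists of lifts, and the intersecting case. Section \ref{straight} extends the pseudoholomorphic argument of \cite[Section 5]{BF}, which is credited there to V.~Shevchishin.

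\subsection{Conventions and terminology}
All LFs are elliptic and relatively minimal over $S^2$, with one node in each singular fibre. Sections are smooth. We identify $\T$ with $\C/\Z[\ii]$. Dehn twists are right-handed and are composed as functions. A \emph{lift} of a factorization of the identity is a factorization of the identity into Dehn twists that maps to it, factor by factor, when marked points are forgotten.

Two factorizations on marked tori are \emph{equivalent} if one is carried to the other by a diffeomorphism of $\T$ that is isotopic to the identity and respects the numbering of the marked points. Two lifts from $\PMod(\T_d)$ to $\PMod(\T_{d+1})$ are \emph{conjugate} if this diffeomorphism is isotopic to the identity relative to $q_1,\dots,q_d$. When $q_{d+1}$ is the same point for both lifts, this is conjugation by the kernel of the forgetful homomorphism, as in \cite{BF}.

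\section{Preliminaries}

\subsection{Monodromy factorization of a positive configuration}
Let $f\colon X\to S^2$ be of type $E(1)$, with a standard system of arcs. Recall that $H_2(X)$ is unimodular of rank $10$ and that every section has square $-1$.

Consider a positive configuration in $X$, and call the images of its intersection points the \emph{collision values}. Near an intersection point, choose a coordinate $z$ on the base and an oriented fibre coordinate $w$ in which one section is $w=0$. The other section is then the graph of an orientation-preserving local diffeomorphism. After reparametrizing $w$, the two sections become
\begin{equation}\label{model}
w=0\quad\text{and}\quad w=z.
\end{equation}
Hence the monodromy about a collision value is a collision twist.

Isotope the twelve arcs off the collision values, and add after them arcs leading to the collision values. This gives a factorization of the identity in $\PMod(\T_m)$. We say that the configuration \emph{has} a given factorization if some choice of this kind yields an equivalent one. If the sections are disjoint, there is no choice to make.

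\begin{Lem}\label{realize}
\emph{(1)} Suppose $\til Wt_{c_1}\cdots t_{c_N}=1$ in $\PMod(\T_m)$, where the twelve twists of $\til W$ project to those of $(a^3b)^3$ and the $t_{c_r}$ are collision twists. Then any section $S_1\subset X$ extends to a positive configuration $S_1,\dots,S_m$ that has this factorization.

\emph{(2)} If $W$ is the monodromy factorization of disjoint sections $S_1,\dots,S_d$, $d\ge1$, then every lift of $W$ to $\PMod(\T_{d+1})$ comes from a section disjoint from them.
\end{Lem}

\begin{proof}
Glue the local models of the Lefschetz singularities and the models \eqref{model} along a system of arcs. Since the product is $1$, the result closes up to an LF $X'$ with a positive configuration $S_1',\dots,S_m'$.

We now use the LF--monodromy correspondence (\cite{M,Mt}; see \cite[Section 2.2]{BF} for sections). It says that two LFs with $d\ge1$ disjoint sections and the same factorization in $\PMod(\T_d)$ are isomorphic, by an isomorphism respecting the sections, the arcs and, up to isotopy, the identifications of the marked basic fibres. For (1) apply it to $(X',S_1')$ and $(X,S_1)$, noting that $\PMod(\T_1)=\Mod(\T)$. For (2) apply it to the first $d$ sections.
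\end{proof}

\subsection{Point-pushing maps}
Let $\gamma$ be a loop, based at $(q_1,\dots,q_m)$, in the space of ordered $m$-tuples of distinct points of $\T$. Extend it to an isotopy of $\T$ starting at the identity, and let $P(\gamma)\in\PMod(\T_m)$ be the class of the final map. Then
\[
P(\gamma*\gamma')=P(\gamma')P(\gamma),\qquad \phi P(\gamma)\phi^{-1}=P(\phi\circ\gamma)
\]
for every diffeomorphism $\phi$ fixing the $q_i$. If $\gamma$ rotates the marked points in a disc rigidly through one counterclockwise turn, then $P(\gamma)$ is the Dehn twist about the boundary of the disc.

\section{Monodromy factorizations of $E(1)$ with any number of sections}

In this section we fix $V$. Sliding the $q_i$ along the diagonal, without changing their order, preserves all the curves and mapping classes defined below. We may therefore choose the $\theta_i$ anew in each argument.

\subsection{Shears and clusters}
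Choose a smooth nondecreasing function $\chi\colon\R\to\R$ with $\chi=0$ on $[0,\frac12]$ and $\chi(x+1)=\chi(x)+1$. The twist $t_a$ is represented by $(x,y)\mapsto(x,y-\chi(x))$. For $u\in\Z^m$ put
\[
\Xi_u(x,y)=(x-g_u(y),y),\qquad \Upsilon_u(x,y)=(x,y-g_u(x)).
\]
These maps fix the marked points, and their mapping classes depend only on $u$. We have $a(u)=\Xi_u(a)$ and $b(u)=\Upsilon_u(b)$. The formula
\[
T_L=\Upsilon_{u(L)}\,t_a^{\,L\cdot F}
\]
defines a homomorphism $\Lambda\to\PMod(\T_m)$. Since $u(F)=(1,\dots,1)$ and $L_k\cdot F=0$,
\begin{equation}\label{bk}
T_F=1,\qquad t_{b_k}=T_{L_k}t_bT_{L_k}^{-1}.
\end{equation}

Let $\CC$ be a partition of the marked points into \emph{clusters} of points that are consecutive along the diagonal. Surround each cluster by a thin disc about the diagonal segment it spans. Let $\delta_\CC$ be the product of the Dehn twists about the boundaries of these discs. It commutes with $t_a$, with $t_b$, and with $\delta_{\CC'}$ for any refinement $\CC'$ into clusters. It also commutes with $\Upsilon_u$ when $u$ is constant on each cluster, since $\Upsilon_u$ can then be taken to be the identity on the discs.

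For $0\le j\le9$, let $\CC_j$ be the partition in which $q_i$ and $q_{i'}$ lie together when $\bar h_i$ and $\bar h_{i'}$ have the same products with $H,E_1,\dots,E_j$. Write $\delta_j=\delta_{\CC_j}$. The lexicographic order has the following consequences.
\begin{itemize}
\item The parts of $\CC_j$ are clusters. Those of $\CC_9$ are single points, so $\delta_9=1$.
\item The entries of $u(E_j)$ are nonincreasing along each cluster of $\CC_{j-1}$, and their level sets in these clusters form $\CC_j$.
\end{itemize}

\begin{Lem}\label{star}
$(T_Ht_b)^3=\delta_0$.
\end{Lem}

\begin{proof}
The entries of $u(H)$ lie in $\{0,1,2\}$ and are nondecreasing along the diagonal, and $H\cdot F=3$. So $T_H=t_{a'}t_{a''}t_a$, where $a',a'',a$ are disjoint vertical circles that separate the three level sets of $u(H)$, some of which may be empty. From each of the three complementary annuli remove a disc that contains its marked points and misses $b$.

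The star relation \cite{G} in the resulting three-holed torus says that $(t_{a'}t_{a''}t_at_b)^3$ is the product of the three boundary twists. That product is $\delta_0$.
\end{proof}

\subsection{The triangle lemma}
For any integer $w$ we write $\binom w2=w(w-1)/2\ge0$.

\begin{Lem}\label{triangle}
Suppose that $u\in\Z^m$ is nonincreasing along each cluster of $\CC$, and let $\CC'$ be the refinement of $\CC$ by the level sets of $u$. Then
\[
R\,t_{a(u)}=\delta_\CC^{-1}\,\Upsilon_ut_a\,\delta_{\CC'},
\]
where $R$ is a product of collision twists. For $h_i\prec h_{i'}$, the number of factors of type $\{i,i'\}$ in $R$ is $\binom{u_{i'}-u_i}2-1$ if $q_i$ and $q_{i'}$ lie together in $\CC$ but not in $\CC'$. Otherwise it is $\binom{u_{i'}-u_i}2$.
\end{Lem}

\begin{proof}
Consider the family of $m$-tuples
\[
z(\zeta)=(q_i+u_i\zeta)_{1\le i\le m},\qquad \zeta\in\C,
\]
and the triangle $\nabla\subset\C$ with vertices $0,1,\ii$. We take $1,\theta_1,\dots,\theta_m$ to be linearly independent over $\mathbb Q$.

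\smallskip
\emph{Step 1: the boundary of the triangle.} We claim that
\begin{equation}\label{boundary}
\Upsilon_ut_a\,t_{a(u)}^{-1}=P(z(\del\nabla)),
\end{equation}
where $\del\nabla$ is traversed counterclockwise from $0$. We have $\Xi_u=P(\xi)$ and $\Upsilon_u=P(\upsilon)$ for the loops $\xi(s)=(q_i-su_i)_i$ and $\upsilon(s)=(q_i-\ii su_i)_i$, $0\le s\le 1$. Therefore
\[
\Upsilon_ut_a\,t_{a(u)}^{-1}=\Upsilon_u\,(t_a\Xi_ut_a^{-1})\,\Xi_u^{-1}=P(\xi^{-1}*(t_a\circ\xi)*\upsilon).
\]
The loops $\xi^{-1}$ and $\upsilon$ are the images under $z$ of the sides $[0,1]$ and $[\ii,0]$.

To compare $t_a\circ\xi$ with the third side, put $\chi_r(x)=(1-r)\chi(x)+rx$. For $0\le r\le1$ consider the loops
\begin{align*}
A_r(s)&=\bigl(\theta_i-su_i,\ \theta_i-\chi_r(\theta_i-su_i)\bigr)_i,\\
B_r(s)&=\bigl(\theta_i-su_i,\ (1-r)\theta_i+su_i\bigr)_i.
\end{align*}
The points of $A_r(s)$ are distinct, because $A_r$ is the image of $\xi$ under a diffeomorphism of $\T$. The points of $B_r(s)$ are distinct, because their coordinate sums $(2-r)\theta_i\in(0,1)$ are distinct. Moreover $A_1=B_1$ and $A_r(0)=B_r(0)$ for all $r$. Hence $A_0=t_a\circ\xi$ is homotopic as a based loop to $B_0$, which is the image of the side $[1,\ii]$. This proves \eqref{boundary}.

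\smallskip
\emph{Step 2: collisions inside the triangle.} Let $h_i\prec h_{i'}$, and put $w=u_{i'}-u_i$ and $\varepsilon=\theta_{i'}-\theta_i\in(0,\frac12)$. The $i$th and $i'$th points of $z(\zeta)$ coincide exactly when
\[
w\zeta+\varepsilon(1+\ii)=p+p'\ii\quad\text{for some }p,p'\in\Z.
\]
For $w=0$ this never happens. For $w\ne0$, the solutions $\zeta\in\nabla$ are interior points, and they correspond to
\begin{align*}
p,p'\ge1,\quad &p+p'\le w&&\text{if }w>0,\\
p,p'\le0,\quad &p+p'\ge w+1&&\text{if }w<0.
\end{align*}
In every case there are $\binom w2$ solutions. By linear independence, different pairs collide at different values of $\zeta$. Near a solution $\zeta_*$, the difference of the two points is $w(\zeta-\zeta_*)$. So a path from $0$ that circles $\zeta_*$ once counterclockwise and retraces its way back is sent by $P\circ z$ to a collision twist of type $\{i,i'\}$.

\smallskip
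\emph{Step 3: the corner at $0$.} Fix distinct centres for the clusters of $\CC$ on the diagonal, in the correct order. Place each $q_i$ within distance $\eta$ of the centre $o_i$ of its cluster. Here $\rho>0$ is small in terms of the centres and $u$, and $\eta$ is small in terms of $\rho$.

In the disc $|\zeta|\le\rho$, only points from the same cluster with $w<0$ collide. Each such pair collides once, at $\zeta=\varepsilon(1+\ii)/|w|$. These are exactly the pairs that lie together in $\CC$ but not in $\CC'$. All these values lie on the positive diagonal ray and inside $\rho\nabla$. Thus, avoiding them, $\del(\rho\nabla)$ is homotopic to the loop that runs straight to $\zeta_0=-\rho(1+\ii)/\sqrt2$, goes once around the circle $|\zeta|=\rho$, and returns.

Along the straight part the marked points slide along the diagonal. They keep their order, since $u$ is nonincreasing on clusters. To understand the circle, consider
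\[
\bigl(o_i+e^{\ii\beta}(q_i-o_i)+e^{\ii\alpha}u_i\zeta_0\bigr)_i,\qquad \alpha,\beta\in\R/2\pi\Z.
\]
There are no collisions in this family. The loop $\alpha=\beta$ rotates each cluster of $\CC$ rigidly and gives $\delta_\CC$. The loop $\alpha=0$ rotates each cluster of $\CC'$ rigidly and gives $\delta_{\CC'}$. Our circle is the loop $\beta=0$. Hence
\[
P(z(\del(\rho\nabla)))=\delta_\CC\,\delta_{\CC'}^{-1}.
\]

Finally, $\del\nabla$ is homotopic to $\gamma*\del(\rho\nabla)$, where $\gamma$ is a product of loops as in Step 2, one for each collision in $\nabla\smallsetminus\rho\nabla$. Put $R=P(z(\gamma))$. It has the stated factors, and \eqref{boundary} gives $\Upsilon_ut_a=\delta_\CC\delta_{\CC'}^{-1}R\,t_{a(u)}$. The lemma follows, because $\delta_{\CC'}$ commutes with $\delta_\CC$ and with $\Upsilon_ut_a$.
\end{proof}

\subsection{Proof of Theorem \ref{relation}}
Apply Lemma \ref{triangle} to $u(E_j)$ and $\CC_{j-1}$. Since $E_j\cdot F=1$, we obtain products $R_j$ of collision twists with
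\[
R_jt_{a_j}=\delta_{j-1}^{-1}\,T_{E_j}\,\delta_j,\qquad 1\le j\le 9.
\]
Now $\delta_{3k}$ commutes with $T_{L_k}$ and $t_b$, and
\[
E_{3k-2}+E_{3k-1}+E_{3k}+L_k=L_{k-1}+H.
\]
Using \eqref{bk}, we get for $k=1,2,3$
\[
R_{3k-2}t_{a_{3k-2}}\,R_{3k-1}t_{a_{3k-1}}\,R_{3k}t_{a_{3k}}\,t_{b_k}
=\delta_{3k-3}^{-1}\,T_{L_{k-1}}\,(T_Ht_b)\,T_{L_k}^{-1}\,\delta_{3k}.
\]
The product of these three expressions telescopes to $\delta_0^{-1}(T_Ht_b)^3T_F^{-1}\delta_9$, which is $1$ by Lemma \ref{star}. Move the $R_j$ to the right end. This only conjugates their factors, so it preserves their types, and we obtain \eqref{full}.

It remains to count the factors. Let $h_i\prec h_{i'}$, and write $\bar h_{i'}-\bar h_i=nH-\sum_jw_jE_j$. Then
\[
n\in\{0,1,2\},\qquad \sum_jw_j=3n,\qquad n^2-\sum_jw_j^2=-2-2h_i\cdot h_{i'}.
\]
It follows that
\[
\sum_{j=1}^9\binom{w_j}2=h_i\cdot h_{i'}+\frac{(n-1)(n-2)}2.
\]
If $n=1$ or $2$, the last term is $0$, and the two points are already separated in $\CC_0$. If $n=0$, the last term is $1$, and the two points become separated at exactly one step $\CC_{j-1}\to\CC_j$. In both cases Lemma \ref{triangle} gives $h_i\cdot h_{i'}$ factors of type $\{i,i'\}$.\qed

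\subsection{Sample factorizations}
Consider the classes
\[
h_1=E_7,\qquad h_2=H-E_1-E_4,\qquad h_3=2H-E_1-E_2-E_4-E_5-E_8.
\]
Adding a constant to $u$ does not change $a(u)$ or $b(u)$. So every $b_k$ equals $b$, and each of the three blocks of $a$'s is $a(0,1,1)$, $a(0,0,1)$, $a(0,0,0)$. These are three vertical circles separating the marked points. Thus $W(h_1)$, $W(h_1,h_2)$ and $W(h_1,h_2,h_3)$ are the three initial factorizations of \cite{BF}, and Theorem \ref{Main} contains the three tables given there.

For $4\le d\le8$ take $h_i=E_{10-i}$, $1\le i\le d$. A line $\ell=\mu_0H-\sum_j\mu_jE_j$ orthogonal to these classes has $\mu_0\le2$, so its marked point comes last on the diagonal. For $j>9-d$, the curve $a_j$ does not depend on $\ell$: it is $a(u)$, where $u$ has $-1$ in place $10-j$ and $0$ elsewhere. Also $b_3=b$. The remaining curves are
\[
a_j=a(0,\dots,0,\mu_j)\quad(j\le9-d),\qquad b_k=b(\epsilon_1,\dots,\epsilon_d,\lambda_k)\quad(k=1,2).
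\]
Here $\epsilon_i=1$ if $10-i\le3k$, $\epsilon_i=0$ otherwise, and $\lambda_k=L_k\cdot\ell$.

Table \ref{table} lists sample values. The other lines are obtained by permuting $\mu_1,\mu_2,\mu_3$ and permuting $\mu_4,\mu_5$, subject to $\mu_j=0$ for $j>9-d$. These permutations do not change $\lambda_1$ or $\lambda_2$.

\begin{table}[ht]
\caption{The lifts for $4\le d\le8$. The last five columns count the lines of each type.}\label{table}
\small
\begin{tabular}{lcc|ccccc}
\hline
Sample line&$(\mu_1,\dots,\mu_5)$&$(\lambda_1,\lambda_2)$&$d=4$&$5$&$6$&$7$&$8$\\
\hline
$E_1$&$(-1,0,0,0,0)$&$(1,1)$&3&3&3&2&1\\
$E_4$&$(0,0,0,-1,0)$&$(0,1)$&2&1&0&0&0\\
$H-E_1-E_2$&$(1,1,0,0,0)$&$(-1,0)$&3&3&3&1&0\\
$H-E_1-E_4$&$(1,0,0,1,0)$&$(0,0)$&6&3&0&0&0\\
$H-E_4-E_5$&$(0,0,0,1,1)$&$(1,0)$&1&0&0&0&0\\
$2H-E_1-\dots-E_5$&$(1,1,1,1,1)$&$(-1,-1)$&1&0&0&0&0\\
\hline
Total&&&16&10&6&3&1\\
\hline
\end{tabular}
\end{table}

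\section{Homology classes of the sections defined by $W(V)$}

Fix $X$ of type $E(1)$ with a standard system of arcs. The lattices
\[
\Gamma=F^\perp/\Z F,\qquad \Gamma_X=[\T]^\perp/\Z[\T]
\]
are unimodular of rank $8$.

\subsection{Intersection with cycles built from thimbles}
As in \cite[Section 4]{BF}, we detect homology classes using pairs of thimbles. Let $D_1,\dots,D_9\in H_2(X,\T)$ be the Lefschetz thimbles over the nine arcs with vanishing cycle $a$, oriented so that their boundaries are homologous in $\T$. Then $D_{j+1}-D_j$ determines a class $Z_j\in\Gamma_X$, for $1\le j\le8$.

\begin{Lem}\label{index}
For one of the two common orientations of the $D_j$, every positive configuration that has the factorization \eqref{full} satisfies
\[
([S_i]-[S_{i'}])\cdot Z_j=(h_i-h_{i'})\cdot(E_{j+1}-E_j).
\]
\end{Lem}

\begin{proof}
Choose the thimbles disjoint from the sections, with $\del D_j=a_j$. Then $Z_j$ is represented by $D_{j+1}-D_j-C$, where $C$ is a $2$-chain in $\T$ with boundary $a_{j+1}-a_j$. Up to a universal sign, the left side is the difference of the multiplicities of $C$ at $q_i$ and $q_{i'}$. This is the intersection number of $a_{j+1}-a_j$ with the diagonal segment from $q_{i'}$ to $q_i$.

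Along that segment, $x+g_u(y)$ runs from $\theta_{i'}+u_{i'}$ to $\theta_i+u_i$. So the segment meets $a(u)$ algebraically $u_i-u_{i'}$ times. The lemma follows, since $F\cdot(E_{j+1}-E_j)=0$.
\end{proof}

\subsection{The identification of $H_2(X)$ with $\Lambda$}

\begin{Prop}\label{marking}
There is an isometry $\Lambda\cong H_2(X)$, taking $F$ to $[\T]$, with the following properties. Every line class contains a section. If a positive configuration has the factorization \eqref{full} and $[S_1]=h_1$, then $[S_i]=h_i$ for all $i$.
\end{Prop}

\begin{proof}
Define $\alpha\colon\Gamma_X\to\Z^8$ and $\beta\colon\Gamma\to\Z^8$ by
\[
\alpha(x)=(x\cdot Z_j)_j,\qquad \beta(v)=(v\cdot(E_{j+1}-E_j))_j.
\]
The classes $E_{j+1}-E_j$ span a sublattice of rank $8$ in $\Gamma$, so $\beta$ is injective.

Since $F^\perp$ is even, every nonzero $v\in\Gamma$ is represented by $h-E_9$ for a line class $h$. By Theorem \ref{relation} and Lemma \ref{realize}, applied to $V=(E_9,h)$, there is a positive configuration $S,S'$ with $h\cdot E_9$ intersection points. By Lemma \ref{index}, the class $x=[S']-[S]$ satisfies $\alpha(x)=\beta(v)$. Also $x^2=-2-2h\cdot E_9=v^2$.

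So the image of $\alpha$ has rank $8$, and $\alpha$ is injective. The homomorphism $\iota=\alpha^{-1}\beta\colon\Gamma\to\Gamma_X$ preserves squares. It is therefore an isometry of these unimodular lattices.

Fix a section $S$. We have $\Lambda=\langle E_9,F\rangle\oplus\Gamma$ and $H_2(X)=\langle[S],[\T]\rangle\oplus\Gamma_X$, orthogonally. Extend $\iota$ by $E_9\mapsto[S]$ and $F\mapsto[\T]$. Under this identification, Lemma \ref{index} gives $[S_i]-[S_1]\equiv h_i-h_1$ modulo $F$. Congruent line classes are equal, which proves the second property. The first property follows by realizing $V=(E_9,h)$ with $S_1=S$.
\end{proof}

\section{Straightening configurations}\label{straight}

We use positivity of intersections and Gromov compactness \cite{MS}. We also use the following facts about a real-linear Cauchy--Riemann operator on a line bundle of degree $e$ over $S^2$ \cite{HLS,MS}. Its index is $2e+2$, and each nonzero element of its kernel has exactly $e$ zeros, counted with positive multiplicities.

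\subsection{Fibred almost complex structures}
By Moishezon's theorem we may assume that $f\colon X\to(S^2,j_0)$ is holomorphic, with a K\"ahler form $\omega_0$ on $X$. Let $\J$ be the space of almost complex structures on $X$ that make $f$ holomorphic, induce the given orientation on the fibres, and agree with the integrable structure near the critical points. Any path in $\J$ is tamed by $\omega_0+Mf^*\omega_{S^2}$ for large $M$.

Away from the critical points choose a horizontal distribution, orthogonal to the fibres near these points. An element $J\in\J$ is then a pair $(J^v,\nu)$, consisting of a complex structure on the vertical bundle and an antilinear map from $f^*TS^2$ to the vertical bundle. We can scale $\nu$ to zero, and the oriented complex structures on a plane form a contractible space. So $\J$ is path-connected.

The subspace of $\J$ that makes given disjoint sections holomorphic is also path-connected. Indeed, if the horizontal distribution is tangent to these sections, the condition is that $\nu=0$ along them.

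Every positive configuration is $J$-holomorphic for some $J\in\J$. To see this, use the coordinates \eqref{model} near the intersection points and extend $J^v$. Holomorphicity then prescribes $\nu$ along the sections, and we extend $\nu$ by a partition of unity.

\begin{Lem}\label{continuation}
Let $J_t$, $0\le t\le1$, be a smooth path in $\J$, and let $S$ be a $J_0$-holomorphic section. For every $t$ there is exactly one $J_t$-holomorphic section in the class $[S]$. It depends smoothly on $t$, and on any further parameters in $J_t$.
\end{Lem}

\begin{proof}
Uniqueness follows from $S^2=-1$ and positivity of intersections. The linearized equation at a holomorphic section is a Cauchy--Riemann operator on the vertical bundle, which has degree $-1$. This operator is bijective. So existence is an open condition on $t$, and the solution depends smoothly on parameters.

A Gromov limit of holomorphic sections consists of a section and of bubbles in the fibres. The fibres are irreducible, so this section has class $[S]-k[\T]$, where $k>0$ if there are bubbles. Its square is $-1-2k$, and every section has square $-1$. Hence $k=0$, and existence is also a closed condition.
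\end{proof}

\subsection{Isotopy of positive configurations}

\begin{Prop}\label{isotopy}
Let $S_1,\dots,S_m$ and $S_1',\dots,S_m'$ be positive configurations with $[S_i]=[S_i']$ for all $i$. Then they are connected by a smooth path of positive configurations. If the sections are disjoint and $S_i=S_i'$ for $i\le d$, then the path can keep $S_1,\dots,S_d$ fixed.
\end{Prop}

\begin{proof}
Choose $J_0,J_1\in\J$ making the respective configurations holomorphic, and join them by a path $J_t$. Lemma \ref{continuation} gives $J_t$-holomorphic sections $\sigma_1,\dots,\sigma_m$ connecting the two configurations. For each $t$ they meet in finitely many points, all positively. In the disjoint case they therefore stay disjoint, and we can choose $J_t$ to keep $S_1,\dots,S_d$ holomorphic. This proves the second assertion, which is \cite[Theorem 5.2.1]{BF} when $m=d+1$.

In general we must perturb the path. Work in local coordinates, and let $\del_1$ denote the derivative in the first real coordinate of the base. Where two holomorphic sections meet, the difference of their differentials is complex linear. So the sections fail to form a positive configuration only if, at some point $(t,z)\in[0,1]\times S^2$, one of the following holds:
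\begin{enumerate}
\item $\sigma_i(z)=\sigma_{i'}(z)$ and $\del_1\sigma_i(z)=\del_1\sigma_{i'}(z)$ for some $i\ne i'$;
\item $\sigma_i(z)=\sigma_{i'}(z)$ for two different pairs $\{i,i'\}$;
\item $\sigma_i(z)=\sigma_{i'}(z)$ for some $i\ne i'$, and $z$ is a critical value or the basepoint.
\end{enumerate}
Each case consists of four real equations. The set $B$ of such points $(t,z)$ is compact and lies in $(0,1)\times S^2$.

We claim that $J_t$ extends to a family $J_{t,p}$, $p\in\R^K$, independent of $p$ for $t=0,1$, with the following property. At $p=0$ and at each point of $B$, the derivative with respect to $p$ of
\begin{equation}\label{jets}
\bigl(\sigma_i(z),\del_1\sigma_i(z)\bigr)_{1\le i\le m}\in\R^{4m}
\end{equation}
is surjective. Granting this, for small $p$ the solutions $(t,z,p)$ of (1)--(3) lie in finitely many submanifolds of dimension $K+3-4<K$. Their projections to $\R^K$ have measure zero. So for almost every small $p$, the path $J_{t,p}$ gives the required isotopy.

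To prove the claim, fix $(t,z)\in B$ and an index $i$. Let $D$ be the linearized operator along $\sigma_i$. Restrict $D$ to a small disc about $z$, and extend this restriction to an operator on a line bundle of degree $1$ over $S^2$. The kernel of the extension has dimension at least $4$, and none of its nonzero elements has a double zero. Thus $\xi\mapsto(\xi(z),\del_1\xi(z))$ maps this kernel injectively, and hence bijectively, to $\R^4$. So $D\xi=0$ has local solutions with any prescribed value and $\del_1$-derivative at $z$.

Multiply such a solution by a cut-off function $\psi$ equal to $1$ near $z$. We can arrange that $D(\psi\xi)$ is supported in an annulus over which the $m$ sections are disjoint. Replacing $J_t$ by $J_t+\nu\circ df$, with $\nu$ antilinear and vertical-valued, adds $\nu j_0$ to the left side of the equation $d\sigma+J_t\,d\sigma\,j_0=0$. Choose $\nu$ with $\nu j_0=-D(\psi\xi)$ along $\sigma_i$, supported away from the other sections and from the critical points. To first order, this perturbation moves $\sigma_i$ by $\psi\xi$ and does not move the other sections.

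In this way $4m$ perturbations make the derivative of \eqref{jets} surjective at $(t,z)$. Extend each of them to nearby values of $t$ by taking its $J_t$-antilinear part and multiplying by a bump function of $t$. Surjectivity is an open condition and $B$ is compact, so finitely many such perturbations suffice.
\end{proof}

\section{Proof of the main theorems}

We identify $H_2(X)$ with $\Lambda$ by Proposition \ref{marking}.

\subsection{Proof of Theorem \ref{configuration}}
The classes $h_i=[S_i]$ are line classes. They are distinct, because $S_i\cdot S_{i'}\ge0$ for $i\ne i'$. By Theorem \ref{relation} and Lemma \ref{realize}(1), there is a positive configuration $S_1'=S_1,S_2',\dots,S_m'$ that has the factorization \eqref{full}. By Proposition \ref{marking}, $[S_i']=[S_i]$ for all $i$. By Proposition \ref{isotopy}, the two configurations are joined by a path of positive configurations.

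Along this path the collision values stay distinct and avoid the critical values and the basepoint. Extend their motion to an isotopy of $S^2$ fixing the critical values and the basepoint, and transport the arcs by it. The monodromy factorization then changes only by an isotopy of the basic fibre that follows the marked points. So $S_1,\dots,S_m$ also has the factorization \eqref{full}.\qed

\subsection{Proof of Theorem \ref{Main}}
(1) By Theorem \ref{relation}, $W=W(h_1,\dots,h_d)$ is a factorization of the identity. So is $W(h_1,\dots,h_d,h)$ for every line class $h$ orthogonal to the $h_i$, and it is a lift of $W$. By Lemma \ref{realize}(1) and Proposition \ref{marking}, $W$ is the factorization of disjoint sections $S_1,\dots,S_d$ in the classes $h_1,\dots,h_d$.

Let $\til W$ be any lift of $W$. By Lemma \ref{realize}(2), it comes from a section $S$ disjoint from the $S_i$. The class $h=[S]$ is a line class orthogonal to the $h_i$. The lift $W(h_1,\dots,h_d,h)$ likewise comes from a section $S'$ disjoint from the $S_i$, and $[S']=h$ by Proposition \ref{marking}. By Proposition \ref{isotopy}, $S$ and $S'$ are isotopic through sections disjoint from the $S_i$. Hence the two lifts are conjugate.

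If $\til W$ is also conjugate to $W(h_1,\dots,h_d,h')$, then $S_1,\dots,S_d,S$ has this factorization too. Proposition \ref{marking} then gives $h'=[S]=h$.

(2) By Theorem \ref{configuration}, we may identify the basic fibre with $\T$ so that the factorization of $S_1,\dots,S_d$ is $W([S_1],\dots,[S_d])$. A line $\ell\subset Y$ misses the base points, for otherwise its proper transform would be a component of a fibre. So $\ell$ is a section of $X$ disjoint from the $S_i$. By the proof of (1), its lift is conjugate to $W([S_1],\dots,[S_d],[\ell])$.

The line classes orthogonal to the $[S_i]$ are the classes $h\in H_2(Y)$ with $h^2=K_Y\cdot h=-1$. It is classical that each of them contains exactly one line. The last assertion now follows from (1).\qed

\subsection{Proof of Corollary \ref{all-lifts}}
By Lemma \ref{realize}(1), a lift of $(a^3b)^3$ is the factorization of disjoint sections $S_1,\dots,S_m$ with $[S_1]=E_9$. By Theorem \ref{configuration}, it is equivalent to $W([S_1],\dots,[S_m])$. Uniqueness follows from Proposition \ref{marking}.\qed

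\smallskip
Del Pezzo surfaces of degrees $1,\dots,7$ have $240$, $56$, $27$, $16$, $10$, $6$, $3$ lines. So for $m\le8$, the number of equivalence classes of lifts is the product of the first $m-1$ of these numbers. Of the three lines in degree $7$, two contract to give a surface with one line, and the third gives a surface with none. Hence for $m=9$ the number is $696729600$, the order of the Weyl group of $E_8$. For $m\ge10$ there are no lifts.

\section{Concluding remarks}

\subsection{Arbitrary systems of arcs}\label{other-arcs}
Let $W'$ be any factorization of the identity in $\PMod(\T_d)$ into twelve twists about nonseparating curves. By \cite[Theorem 9]{M}, Hurwitz moves and a global conjugation turn its image in $\Mod(\T)$ into $(a^3b)^3$. By Corollary \ref{all-lifts}, the same moves and a suitable conjugation turn $W'$ into some $W(h_1,\dots,h_d)$.

Hurwitz moves commute with conjugation and with forgetting marked points. So the lifts of $W'$ are obtained, each conjugacy class once, by applying the inverse operations to the words $W(h_1,\dots,h_d,h)$ of Theorem \ref{Main}.

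\subsection{The fibrations $E(n)$ with $n\ge2$}
We do not classify the lifts for $E(n)$, but we can show that Theorem \ref{Main} has no direct analogue there. The argument is partial conjugation by a point-pushing map, which Lee and Serv\'an use in higher genus (\cite{LS1}, \cite[Proposition 7]{LS2}).

\begin{Prop}
Let $h_1,\dots,h_d,h$ be pairwise orthogonal line classes, where $d\ge1$, and let $n\ge2$. The factorization $W(h_1,\dots,h_d)^n$ of $E(n)$ has infinitely many pairwise non-conjugate lifts, all represented by sections in one homology class.
\end{Prop}

\begin{proof}
Put $\til W=W(h_1,\dots,h_d,h)$. Take the diagonal segment from $q_1$ to $q_{d+1}$, pushed off the other marked points, and let $c$ bound a thin disc about it. Since $\beta(h-h_1)\ne0$, the proof of Lemma \ref{index} shows that some $a_j$ has nonzero algebraic intersection with this segment. So the geometric intersection number $i(a_j,c)$ is positive.

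The twist $t_c$ becomes trivial when $q_{d+1}$ is forgotten. Hence the words $\til W^{n-1}\cdot(t_c^k\til Wt_c^{-k})$, $k\ge0$, are lifts. They are pairwise non-conjugate, because $i(a_j,t_c^k(a_j))=k\,i(a_j,c)^2$ by \cite[Proposition 3.2]{FM}.

The corresponding sections differ only in a neck $\T\times S^1\times[0,1]$ of the fibre sum. There, as the last coordinate varies, the $k$th section winds $k$ times about $q_1$ inside the disc bounded by $c$. The disc is contractible, so all these sections are homotopic in $E(n)$.
\end{proof}

\begin{thebibliography}{HLS}

\bibitem[BF]{BF} M.~Bhupal and S.~Finashin, \emph{Monodromy factorizations of lines on del Pezzo surfaces}, arXiv:2503.23382.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[G]{G} S.~Gervais, \emph{A finite presentation of the mapping class group of a punctured surface}, Topology \textbf{40} (2001), 703--725.

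\bibitem[HK]{HK} P.~Hacking and A.~Keating, \emph{Homological mirror symmetry for log Calabi--Yau surfaces}, with an appendix by W.~Lutz, arXiv:2005.05010.

\bibitem[Ha]{Ha} N.~Hamada, \emph{Simple expressions for the holed torus relations}, arXiv:1701.02171.

\bibitem[HH]{HH} N.~Hamada and K.~Hayano, \emph{Classification of genus-$1$ holomorphic Lefschetz pencils}, arXiv:2008.02925.

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

\bibitem[KO]{KO} M.~Korkmaz and B.~Ozbagci, \emph{On sections of elliptic fibrations}, Michigan Math. J. \textbf{56} (2008), 77--87.

\bibitem[LS1]{LS1} S.~E.~B.~Lee and C.~A.~Serv\'an, \emph{Lefschetz fibrations with infinitely many sections}, arXiv:2409.15265.

\bibitem[LS2]{LS2} S.~E.~B.~Lee and C.~A.~Serv\'an, \emph{Finiteness of sections of Lefschetz fibrations with $b_2^+=1$}, arXiv:2612.46513.

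\bibitem[Mt]{Mt} Y.~Matsumoto, \emph{Lefschetz fibrations of genus two: a topological approach}, in: Topology and Teichm\"uller spaces, World Scientific, 1996, 123--148.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., American Mathematical Society, 2012.

\bibitem[M]{M} B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. \textbf{603}, Springer, 1977.

\bibitem[T]{T} S.~Tanaka, \emph{On sections of hyperelliptic Lefschetz fibrations}, Algebr. Geom. Topol. \textbf{12} (2012), 2259--2286.

\end{thebibliography}

\end{document}
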